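\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bk}{\Bbbk}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\Bun}{\mathrm{Bun}}
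\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\triv}{\mathrm{triv}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Modular intersection cohomology of Uhlenbeck spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the standard perverse sheaves on the Uhlenbeck spaces of framed $G$-bundles on the plane have no $p$-torsion in their stalks when $p$ is good for the simple group $G$. This is the analogue of the Mirkovi\'c--Vilonen conjecture at level one of the double affine Grassmannian. We then determine exactly the characteristics in which the local intersection cohomology of these spaces agrees with that in characteristic $0$, for all instanton numbers at once. For simply laced $G$ we also compute its Euler characteristic in every characteristic.
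\end{abstract}

\maketitle

\section{Introduction}

\subsection{Uhlenbeck spaces}\label{ss:intro}

Let $G$ be a simple, simply connected complex algebraic group. Let $\Bun^d$ be the moduli space of $G$-bundles on $\bP^2$ with second Chern class $d$ and a trivialization on the line at infinity, or equivalently of framed instantons of charge $d$ on $\mathbb{R}^4$. It is open in the \emph{Uhlenbeck space}
\[
\cU^d=\bigsqcup_{0\le a\le d}\Bun^a\times S^{d-a}\bA^2,
\]
a singular affine variety. As constructed by Braverman--Finkelberg--Gaitsgory~\cite{bfg}, it is a counterpart for loop groups of Zastava spaces and Drinfeld's compactifications. The stalks of its intersection cohomology complex in characteristic $0$ are computed in~\cite{bfg}. At the most singular point they are given by the polynomials $P_d$ defined by
\begin{equation}\label{eqn:P}
\sum_{d\ge0}P_d(v)\,q^d=\prod_{n\ge1}\prod_j\frac1{1-v^{m_{n,j}+1}q^n}.
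\end{equation}
For simply laced $G$ the $m_{n,j}$ are the exponents of $G$; see \S\ref{ss:data} in general.

For Drinfeld's compactifications, Achar--Dhillon--Riche~\cite{adr} showed that the characteristic-$0$ answer of~\cite{ffkm,bfgm} persists in good characteristic. For Uhlenbeck spaces one might expect each prime to cause trouble once $d$ is large. Their boundary contains symmetric powers of a surface, and the decomposition theorem fails for $\Hilb^d(\bA^2)\to S^d\bA^2$ in every characteristic $p\le d$. We show that, on the contrary, all exceptional primes already occur for $d=1$. Define $N_G$ by the table
\[
\begin{array}{c|ccccc}
G&\mathrm A_r&\mathrm B_r&\mathrm C_r,\ \mathrm D_r&\mathrm E_6,\ \mathrm E_7,\ \mathrm F_4,\ \mathrm G_2&\mathrm E_8\\ \hline
N_G&r+1&2r&2&6&30
\end{array}
\]
and let $\Delta^d$ be the standard perverse sheaf on $\cU^d$, that is, the perverse $!$-extension of the shifted constant sheaf $\Z$ on $\Bun^d$. Our results are the following.
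\begin{enumerate}
\item If $p$ is good for $G$, the stalks of $\Delta^d$ have no $p$-torsion, for any $d$ (Theorem~\ref{thm:standard}).
\item The stalks of $\IC(\cU^d,\bk)$ have the same dimensions as in characteristic $0$ for all $d$ if and only if $N_G$ is invertible in the field $\bk$. Over $\Z[1/N_G]$ the intersection cohomology complex is self-dual, with free stalks and costalks (Theorem~\ref{thm:IC}).
\item In arbitrary characteristic we decide when all the sheaves $\Delta^d\otimes\bk$ are simple. For simply laced $G$ we give a product formula for the Euler characteristics of the stalks of $\IC(\cU^d,\bk)$ (Theorem~\ref{thm:simple}).
\end{enumerate}
To our knowledge only the case $d=1$ was known. There $\cU^1$ is the product of $\bA^2$ with the closure of the minimal nilpotent orbit, which was treated by Juteau~\cite{ju1,ju2}.

\subsection{Relation with the Mirkovi\'c--Vilonen conjecture}

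Mirkovi\'c and Vilonen~\cite[Conjecture~13.3]{mv} predicted that standard spherical perverse sheaves on the affine Grassmannian have torsion-free stalks. This holds away from bad primes~\cite{ar,mr}, and it is the input behind~\cite{adr}. Following Braverman--Finkelberg~\cite{bf}, the spaces $\cU^d$ are the transversal slices of level one in the double affine Grassmannian. So (1) is the affine Kac--Moody version of that statement at level one. The known proofs for the affine Grassmannian use the geometric Satake equivalence and coherent sheaves for the dual group. We use neither.

\begin{rmk}
We do not treat slices of higher level. In bad characteristic we obtain only (3), and not the individual stalks. The formula in (3) parallels the known structure of the Shapovalov form on the basic representation~\cite{bk,hill}.
\end{rmk}

\subsection{Wall-crossing and Demazure operators}

As in~\cite{ffkm,bfgm}, we use the factorization map $\pi:\cU^d\to S^d\bA^1$. The equivariant cohomology of the $\Delta^d$ with supports in $\pi^{-1}(0)$, summed over $d$, is an algebra $\cM$. The stalks are torsion-free as soon as $\cM$ is a polynomial ring, and we prove this in three steps.

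First, hyperbolic restriction to the origin gives an algebra $\cA$ with a basis indexed by cycles, as in~\cite{mv}. Its indecomposables also have such a basis, so $\cA$ is a polynomial ring over $\Z$. Second, Demazure operators applied to generators of $\cA$ give polynomial generators of $\cM$ modulo torsion. This is the only step where $p$ has to be good. Third, we pass from $\cA$ to $\cM$ by moving a cocharacter across walls. Each wall contributes a hyperbolic stalk of a smaller Uhlenbeck space, and this rules out torsion by induction.

Hyperbolic restriction on Uhlenbeck spaces, and reduction to $\SL_2$ and Hilbert schemes, come from~\cite{mo,bfn}, where the coefficients have characteristic $0$. The second step is modelled on the description of the equivariant homology of the affine Grassmannian in~\cite{kk,bfm}. The third is related to the moment graph methods of~\cite{bm,fw}.

\subsection{Contents}

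Section~\ref{sec:prelim} recalls the facts we need from~\cite{bfg} and proves an equivariant local product decomposition. Section~\ref{sec:torus} studies torus actions, and Section~\ref{sec:algebras} the algebras $\cA$ and $\cM$. The main theorems are proved in Sections~\ref{sec:standard} and~\ref{sec:IC}. Appendix~\ref{sec:app} contains two general lemmas on factorizable complexes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Group-theoretic data}\label{ss:data}

Let $T$ be a maximal torus of the \emph{adjoint} group $G_{\mathrm{ad}}$. Let $\fR$ be the roots, $(\alpha_i:i\in I)$ the simple roots, $W$ the Weyl group and $h^\vee$ the dual Coxeter number. Let $e\in\{1,2,3\}$ be the lacing number. Set $e_\alpha=1$ for long roots (all roots, if $e=1$) and $e_\alpha=e$ for short roots, and write $e_i=e_{\alpha_i}$. For $n\ge1$ put
\[
\fR_n=\{\alpha\in\fR: e_\alpha\mid n\},\qquad I_n=\{i\in I:e_i\mid n\},
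\]
and let $\bC_n$ be the Cartan matrix of the subdiagram $I_n$.

If $e\mid n$, the $m_{n,j}$ are the exponents of $G$. Otherwise they are $2,4,\dots,2r-2$ in type $\mathrm B_r$; $r$ in type $\mathrm C_r$; $4,8$ in type $\mathrm F_4$; and $3$ in type $\mathrm G_2$. In all cases there are $|I_n|$ of them, and their sum is the number of positive roots in $\fR_n$.

We set $R=H^*_T(\pt,\Z)=\Z[\alpha_i:i\in I]$, with roots in degree $2$, and $R_\loc=R[\alpha^{-1}:\alpha\in\fR]$. Sheaves are taken in the analytic topology, and functors on them are derived. A subscript $\Q$, $\bO$ or $\bk$ denotes extension of scalars.

\subsection{Basic properties}

Let $x,y$ be the coordinates on $\bA^2$. For a partition $\lambda$, let $S_\lambda\bA^2$ be the space of cycles $\sum\lambda_kz_k$ with distinct $z_k$. We use the following facts from~\cite[\S\S3--7]{bfg}; see also~\cite[\S2]{bfn}.

\smallskip
(U1) The variety $\cU^d$ is irreducible and affine, of dimension $2dh^\vee$. It is stratified by the smooth varieties $\Bun^a\times S_\lambda\bA^2$ with $a+|\lambda|=d$, and we write its points as pairs $(\cF,D)$. The \emph{minimal stratum} is $S_{(d)}\bA^2\cong\bA^2$. The group $G_{\mathrm{ad}}\times(\mathrm{GL}_2\ltimes\bA^2)$ acts, and homotheties contract $\cU^d$ to the point $0=(\triv,d\cdot0)$. A point is fixed by a subtorus of $T$ if and only if $\cF$ reduces to the derived group of its centralizer. In particular $(\cU^d)^T=S^d\bA^2$.

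\smallskip
(U2) An embedding $G\to G'$ of Dynkin index $\kappa$ induces a finite map $\cU_G^d\to\cU^{\kappa d}_{G'}$, which multiplies cycles by $\kappa$. For $\SL_N$, the Gieseker space of framed torsion-free sheaves $\cE$ is a semismall symplectic resolution of $\cU^d$. It sends $\cE$ to the pair formed by $\cE^{\vee\vee}$ and the cycle of $\cE^{\vee\vee}/\cE$.

\smallskip
(U3) Let $\Gr=G((y^{-1}))/G[y]$ be the thick Grassmannian. Its big cell is a free orbit of $K=\ker(G[[y^{-1}]]\to G)$. The space $\Bun^d$ classifies maps $\sigma:\bP^1_x\to\Gr$ of degree $d$ with $\sigma(\infty)=1$. The space $\cU^d$ maps to the space of based quasi-maps, and $(\cF,D)$ goes to $\sigma_\cF$ with defect $x_*D$. Pulling back the complement of the big cell defines $\pi:\cU^d\to S^d\bA^1$. Over pairs of disjoint divisors of degrees $a$ and $b$, the space $\cU^{a+b}$ is identified with $\cU^a\times\cU^b$. This \emph{factorization} is associative, commutative, $G$-equivariant and compatible with (U2), including the Gieseker space.

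\smallskip
(U4) \cite[Theorem~7.10]{bfg} The stalk of $\IC(\cU^d,\Q)$ at a point of $\Bun^a\times S_\lambda\bA^2$ vanishes in odd degrees, and
\begin{equation}\label{eqn:stalk}
\sum_i\dim H^{-2i}\cdot v^i=v^{ah^\vee}\prod_kP_{\lambda_k}(v).
\end{equation}

The coefficient of $v^{dh^\vee}$ in \eqref{eqn:stalk} is $1$, so $\cU^d$ is unibranch. We therefore replace $\cU^d$ by its normalization, which is homeomorphic to it.

Let $\bT=T\times\mathbb G_{\mathrm m}^2$, where $\mathbb G_{\mathrm m}^2$ scales $x$ and $y$ by the characters $\epsilon_1$ and $\epsilon_2$.

\subsection{Local structure}

Factorization does not separate a point of $D$ from a jumping line of $\cF$ through it. The following variant does.

\begin{lem}\label{lem:local}
Let $z=(\cF,D)\in\cU^d$ and $c\in\bA^1$. Write $D=D'+D''$, where $D'$ is the part of $D$ on the line $x=c$, and let $m=\deg D'$. There are \'etale maps
\[
\cU^d\leftarrow Y\to\cU^m\times\cU^{d-m}
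\]
and a point $\tilde z\in Y$ with images $z$ and $((\triv,D'),(\cF'',D''))$ for some $\cF''$. For any point of $Y$, the cycle on the left is the sum of the two cycles on the right.

These maps are $\bT$-equivariant, where the action on $\cU^m$ is twisted by $(t,q_1,q_2)\mapsto(t\mu(q_2),q_1,q_2)$ for some cocharacter $\mu$ of $T$. If $c=0$, then $z$ and $\tilde z$ have the same stabilizer.
\end{lem}

\begin{proof}
The translates of the big cell by the elements $y^\mu$ cover $\Gr$. Choose one that contains $\sigma_\cF(c)$. It is the non-vanishing locus of an extremal Pl\"ucker coordinate, whose pullback defines a morphism $\cU^a\to H^0(\bP^1,\mathcal O(a))$ for each $a$. Let $\cU^a_\mu$ be the open subset where the pullback is nonzero, and put $\Bun^a_\mu=\Bun^a\cap\cU^a_\mu$. Taking zeros gives an affine morphism $\pi_\mu:\cU^a_\mu\to S^a\bP^1$. By (U3), $z\in\cU^d_\mu$ and $\pi_\mu(z)$ has multiplicity exactly $m$ at $c$.

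The group $K$ is an iterated extension of vector groups. So a $K$-torsor on $\bP^1$ trivialized at $\infty$ is canonically trivial, also in families. Thus $\sigma\mapsto y^{-\mu}\sigma$ identifies $\Bun^a$ with the space of degree $a$ maps $\bP^1\to K\backslash\Gr$ whose value at $\infty$ is identified with $y^{-\mu}$. The stack $K\backslash\Gr$ has an open point without automorphisms, and $\pi_\mu$ is the divisor along which a map leaves this point.

Let $V\subset S^m\bA^1\times S^{d-m}\bP^1$ be the open set of disjoint pairs $(E',E'')$. Given a map with divisor $E'+E''$, replace it by the open point near $E''$, or near $E'$. This Zariski gluing gives an isomorphism
\[
\Bun^d_\mu\times_{S^d\bP^1}V\cong(\Bun^m\times\Bun_\mu^{d-m})|_V .
\]
The varieties $Y=\cU^d_\mu\times_{S^d\bP^1}V$ and $(\cU^m\times\cU^{d-m}_\mu)|_V$ are normal and affine over $V$, and their boundaries have codimension at least $2$. So the isomorphism extends to them. Conjugation by $y^\mu$ produces the twist of the action. We take $\tilde z=(z,\,m\cdot c,\,\pi_\mu(z)-m\cdot c)$.

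It remains to compare cycles. Approach a point of $Y$ along a curve of bundles, embed $G$ in some $\SL_N$, and extend the curve to the Gieseker space. The modification by $y^{-\mu}$ along $y=\infty$ and the gluing both apply to this family of sheaves. They do not change it over $x\notin E''$, respectively $x\notin E'$, away from $y=\infty$. By (U2), the two cycles on the right are the parts of the cycle on the left lying over $E'$ and over $E''$.
\end{proof}

Using $\mathrm{GL}_2$, we can give the points of $D$ distinct $x$-coordinates. Hence, near a point of $\Bun^a\times S_\lambda\bA^2$, the stratified space $\cU^d$ is analytically isomorphic to
\begin{equation}\label{eqn:product}
\Bun^a\times\textstyle\prod_k\cU^{\lambda_k}
\end{equation}
near a point of $\Bun^a$ times the product of the minimal strata. Translations act on each factor, so the stratification is locally trivial.

\subsection{Standard and costandard sheaves}

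Let $\jmath:\Bun^d\to\cU^d$ be the embedding, and set
\[
\Delta=\Delta^d={}^{\mathrm p}H^0\bigl(\jmath_!\Z[2dh^\vee]\bigr),\qquad \nabla=\bD\Delta .
\]
These are constructible for our stratification. Among perverse extensions of $\Z[2dh^\vee]$, the sheaf $\Delta$ is characterized by having stalks in degrees $\le-\dim S-2$ on each boundary stratum $S$. The same holds over a field. By (U4), $\Delta_\Q=\nabla_\Q=\IC(\cU^d,\Q)$.

\section{Torus actions}\label{sec:torus}

\subsection{One-dimensional orbits}

By the \emph{weight} of a one-dimensional $\bT$-orbit in $\cU^d$ we mean the character by which $\bT$ scales it, with $0$ as its origin.

\begin{lem}\label{lem:orbits}
A one-dimensional orbit either lies in the symmetric power of a coordinate axis and has weight $\epsilon_1$ or $\epsilon_2$, or has weight
\[
\chi=\alpha+m\epsilon_1+n\epsilon_2\qquad(\alpha\in\fR,\ m,n\ge1).
\]
For each such $\chi$ there is at most one orbit. Its stabilizer is $\ker\chi$, and its points have cycle supported at the origin.
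\end{lem}

\begin{proof}
The case of points $(\triv,D)$ is clear. A bundle $\cF$ is determined by the Taylor expansion at $\infty$ of $\log\sigma_\cF$, which lies in $x^{-1}y^{-1}\mathfrak g[[x^{-1},y^{-1}]]$. If $\cF$ is nontrivial, it is not fixed by $T$, so some root vector occurs in this expansion. If its orbit is one-dimensional, all the weights that occur are proportional. Therefore $\sigma_\cF=\exp(c\,x^{-m}y^{-n}X_\alpha)$ for a root vector $X_\alpha$ and some $c\ne0$. Its stabilizer $\ker\chi$ is connected and surjects onto $\mathbb G_{\mathrm m}^2$, so it fixes only cycles supported at the origin.
\end{proof}

For a cocharacter $\tau$ of $\bT$, let $\cU^+_\tau$ be the closed set of points having a limit under $\tau(u)$ as $u\to0$. Let $\varrho_\tau$ be the limit map. The closure of an orbit $\bT z$ is an affine toric variety, whose cone of weights is spanned by the weights of the one-dimensional orbits in it. So $z\in\cU^+_\tau$ if and only if $\tau\ge0$ on these weights, and $\varrho_\tau(z)=0$ if and only if $\tau>0$ on them. Only finitely many weights occur for a given $d$.

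In particular, scaling $y$ contracts $\cU^d$ onto $S^d(\bA^1\times0)$, with limit map $\pi$. Hence $\pi_*\cG\cong\cG|_{S^d(\bA^1\times0)}$ for every $\bT$-equivariant complex $\cG$.

\subsection{Hyperbolic restriction}

For an equivariant complex $\cG$, Braden's theorem~\cite{braden} gives an isomorphism
\[
\Phi_\tau\cG:=\varrho_{\tau*}\,(\cU_\tau^+\hookrightarrow\cU^d)^!\cG\;\cong\;\varrho_{-\tau!}\,(\cG|_{\cU^+_{-\tau}}).
\]
It also shows that $\Phi_\tau\Delta_\Q$ is a semisimple complex. Call $\tau$ \emph{symplectic} if $\langle\tau,\epsilon_1+\epsilon_2\rangle=0$. For simply laced $G$ and cocharacters of $T$, the exactness in the next lemma is~\cite[Theorem~4.6.1]{bfn}.

\begin{lem}\label{lem:semismall}
Let $\tau$ be symplectic, $S$ a stratum and $Z\subset S\cap\cU^+_\tau$ an irreducible subvariety. Then $2\dim Z\le\dim S+\dim\varrho_\tau(Z)$. Consequently, over a field, $\Phi_\tau$ is t-exact on equivariant complexes constructible for the stratification.
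\end{lem}

\begin{proof}
Each stratum is symplectic. By linear algebra it suffices to show that the form has generic rank at most $\dim\varrho_\tau(Z)$ on $Z$.

Suppose $S=\Bun^d$, and embed $G$ in $\SL_N$. The form on $\Bun^d$, given by Serre duality and the trace form, is the pullback of the form $\omega$ on the Gieseker space. Since $\omega$ is $\tau$-invariant, its restriction to a Bia\l ynicki-Birula stratum is pulled back from the fixed locus. On any subvariety of a symplectic resolution, $\omega$ is generically pulled back from the image of that subvariety in the singular variety~\cite[Lemma~2.9]{kaledin}. So $\omega|_Z$ is generically pulled back from $\varrho_\tau(Z)$.

Now let $S=\Bun^a\times S_\lambda\bA^2$. If $\tau$ acts nontrivially on $\bA^2$, then $D$ lies on an axis and contributes nothing to the form. Otherwise $\varrho_\tau(\cF,D)$ determines $(\varrho_\tau(\cF),D)$ up to finitely many choices. In both cases the claim follows from the one for $\Bun^a$.

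The inequality for $-\tau$ says that $\varrho_{-\tau!}$ of the restriction is right t-exact. Left exactness follows by duality.
\end{proof}

Fix a regular dominant cocharacter $\nu$ of $T$, and write $\Phi=\Phi_\nu$; it takes values in complexes on $S^d\bA^2$. Let $\cL\subset S^d\bA^2$ be the set of cycles on the line $x=0$, and put $\phi=R\Gamma_\cL$. Let $\fA$ and $\fA^-$ be the attracting sets of $(N\nu,-1,1)$ and of its inverse, for $N\gg0$. This cocharacter fixes only $0$, and
\[
\phi\Phi\cG=R\Gamma_{\fA}(\cU^d,\cG)\cong R\Gamma_c(\fA^-,\cG).
\]
By Lemma~\ref{lem:semismall}, $\fA$ and $\fA^-$ meet each stratum in at most half its dimension. So $\phi\Phi$ is t-exact over $\Z$ as well. Boundary strata contribute to $R\Gamma_c(\fA^-,\Delta)$ only in degrees $\le-2$, and therefore
\begin{equation}\label{eqn:cycles}
\cA_d:=\phi\Phi\Delta^d=H_c^{2dh^\vee}(\fA^-\cap\Bun^d,\Z).
\end{equation}
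This is a free $\Z$-module placed in degree $0$.

\begin{lem}\label{lem:flat}
For every field $\bk$, the complex $\Delta_\bk=\Delta\otimes\bk$ is the standard perverse sheaf over $\bk$. The families $(\Delta^d)$ and $(\nabla^d)$ factorize, and on \eqref{eqn:product} they are given by external products.
\end{lem}

\begin{proof}
We show by induction on $d$ that $\Delta^d$ is a torsion-free perverse sheaf. Granting this for smaller $d$, external products of smaller $\Delta$'s are perverse and satisfy the stalk condition, so they are standard. Thus the kernel of multiplication by a prime on $\Delta^d$ is a constant sheaf on the minimal stratum. Its stalk embeds in $\cA_d$ by exactness, so it vanishes. Now $\Delta_\bk$ is perverse and satisfies the stalk condition.
\end{proof}

Applying Lemma~\ref{lem:semismall} over all fields, we see that $\Phi_\tau\Delta$ and $\Phi_\tau\nabla$ are torsion-free perverse sheaves for symplectic $\tau$.

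\subsection{Crossing a wall}

Fix an upper bound for $d$. Choose a rational $\varepsilon>0$ so small that, for the weights $\chi$ of Lemma~\ref{lem:orbits} occurring below this bound, the number $n-m\varepsilon$ is positive and determines $(m,n)$. For a rational cocharacter $\xi$ of $T$, let $X^d_\xi$ be the attracting set of $(\xi,-\varepsilon,1)$ in $\cU^d$. Call $\xi$ \emph{$d$-generic} if this cocharacter fixes only $0$. Then $\xi=0$ is $d$-generic and $X^d_0=\pi^{-1}(0)$. For $\xi$ deep in the dominant chamber we have $X^d_\xi=\fA$.

\begin{prop}\label{prop:wall}
Let $\xi$ be dominant and $d$-generic. There is a chain of closed $\bT$-stable subsets
\[
\fA=X(0)\subset X(1)\subset\dots\subset X(l)=\pi^{-1}(0),
\]
one of which is $X^d_\xi$, with the following properties.
\begin{enumerate}
\item For each $k$ and each $\bT$-equivariant complex $\cG$, there are a root $\alpha$, a $\ker\alpha$-equivariant complex $\cK$ on a point, and a distinguished triangle
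\[
R\Gamma_{T,X(k-1)}(\cG)\to R\Gamma_{T,X(k)}(\cG)\to R\Gamma_{\ker\alpha}(\pt,\cK)\to .
\]
\item If $\cG=\Delta^d$, the complex underlying $\cK$ is an even shift of $R\Gamma_{X^m_{\xi'}}(\cU^m,\Delta^m)$ for some $m<d$ and some $m$-generic $\xi'$.
\end{enumerate}
\end{prop}

\begin{proof}
Perturb $\xi$ so that it is regular and the ray $\tau_u=(u\xi,-\varepsilon,1)$, $u\ge0$, crosses the hyperplanes $\chi=0$ one at a time. This does not change $X^d_\xi$. Every $\chi$ is positive at $u=0$, so the attracting sets decrease along the ray.

Let $\tau$ be a point of the ray on the wall $\chi=\alpha+m'\epsilon_1+n'\epsilon_2=0$. Its fixed locus is $\{0\}\cup O$, where $O$ is the orbit of weight $\chi$. The attracting set just before the wall is $\cU^+_\tau$, and just after it is $\varrho_\tau^{-1}(0)$. So the cone of the first map in (1) is $R\Gamma_T(O,\Phi_\tau\cG)$. The torus $T$ acts transitively on $O$ with stabilizer $\ker\alpha$. This gives (1), with $\cK$ the stalk of $\Phi_\tau\cG$ at a point $z\in O$.

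Write $z=(\cF,m\cdot0)$; here $m<d$. Apply Lemma~\ref{lem:local} with $c=0$. It identifies $(\cU^d,z)$, equivariantly for $\tau$, with $\cU^m\times\Bun^{d-m}$ near a point $(0,\cF'')$. On $\cU^m$ the cocharacter acts as $(\xi',-\varepsilon,1)$ for some $\xi'$. The fixed locus near $z$ is the curve $O$, which corresponds to a curve in $0\times\Bun^{d-m}$. Hence $\xi'$ is $m$-generic.

By contraction, $\cK$ is the stalk at $z$ of the $!$-restriction of $\Delta$ to $\cU^+_\tau$. The germ of the attracting set is preserved by equivariant \'etale maps, so $\cK$ can be computed on the product. The smooth factor contributes only an even shift.
\end{proof}

\section{Two commutative algebras}\label{sec:algebras}

\subsection{Definition}

The families $\pi_*\Phi\Delta^d$ and $\pi_*\Delta^d$ on $S^d\bA^1$ are factorizable in the sense of Appendix~\ref{sec:app}. Constructibility follows from factorization and translation invariance. The construction of \S\ref{ss:app-setting}, applied $T$-equivariantly to the second family, gives graded-commutative algebras
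\[
\cA=\bigoplus_d\cA_d,\qquad \cM=\bigoplus_d\cM_d,\quad \cM_d=H^*_{T,\pi^{-1}(0)}(\cU^d,\Delta^d),
\]
over $\Z$ and over $R$ respectively. We call $d$ the \emph{charge}, and write $Q_n$ for the indecomposables of charge $n$. Enlarging supports gives a homomorphism $\cA\otimes R\to\cM$. By Proposition~\ref{prop:wall}(1) it induces an isomorphism
\begin{equation}\label{eqn:loc}
\cA\otimes R_\loc\cong\cM\otimes_RR_\loc.
\end{equation}
Let $\overline\cM$ be the image of $\cM$ in this ring.

Since $\Delta$ and $\pi^{-1}(0)$ are $G$-equivariant, $W$ acts on $\cM$ by ring automorphisms. Pull-push along the $\bP^1$-fibrations attached to minimal parabolic subgroups gives operators $\partial_i$ on $\cM$ with $\alpha_i\partial_i=1-s_i$. So $\overline\cM$ is stable under the Demazure operators $\partial_i=\alpha_i^{-1}(1-s_i)$.

\begin{lem}\label{lem:rational}
The algebra $\cM_\Q$ is a polynomial ring over $R_\Q$ on $W$-invariant generators of charge $n$ and degree $-2m_{n,j}$. The algebra $\cA_\Q$ is a polynomial ring with $|I_n|$ generators of charge $n$.
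\end{lem}

\begin{proof}
The complex $\pi_*\Delta_\Q$ is a hyperbolic restriction, so it is semisimple. Its stalks are even by (U4). By Lemma~\ref{lem:semisimple} its non-equivariant algebra is polynomial. Comparing Lemma~\ref{lem:koszul}(2) with \eqref{eqn:P} gives the degrees of the generators. These are even, so the generators lift to $G$-equivariant classes, which freely generate $\cM_\Q$. By \eqref{eqn:loc}, $\cA_\Q$ has the stated Hilbert series and the stated number of indecomposables, so it is polynomial.
\end{proof}

\subsection{Levi subgroups of semisimple rank one}\label{ss:levi}

Let $\nu_i$ be a dominant cocharacter whose centralizer $L_i$ has roots $\pm\alpha_i$. The center of $L_i$ is the torus $\ker\alpha_i$, and the quotient by it is $\mathrm{PGL}_2$. The functor $\Phi$ factors through $\Phi_{\nu_i}$.

\begin{lem}
Under \eqref{eqn:loc}, the action of $W$ preserves $\cA\otimes1$.
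\end{lem}

\begin{proof}
It suffices to prove this over $\Q$ and for $s_i$. The complex $\cP=\Phi_{\nu_i}\Delta_\Q$ is perverse, and the connected group $\ker\alpha_i$ acts trivially on its support. So $\cP$ is $\mathrm{PGL}_2$-equivariant. Let $B$ be its $T/\ker\alpha_i$-equivariant cohomology with supports in $\pi^{-1}(0)$. The natural map $B\to\cM_\Q$ commutes with $s_i$. By localization, $B[\alpha_i^{-1}]=\cA_{d,\Q}[\alpha_i^{\pm1}]$. Its part of degree $0$ is $\cA_{d,\Q}$, which is therefore stable under $s_i$.
\end{proof}

The subgroup $\SL_2\subset G$ attached to $\alpha_i$ has Dynkin index $e_i$. For $d=e_ia$, the fixed locus of $\nu_i$ in $\Bun^d$ is $\Bun^a_{\SL_2}$. Its attracting set is an affine bundle whose rank is half the codimension, because the action is symplectic. So $\Phi_{\nu_i}\Delta$ restricts to $\Z[4a]$ on $\Bun^a_{\SL_2}$. By adjunction we get factorizable, $\mathrm{PGL}_2$-equivariant morphisms
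\begin{equation}\label{eqn:levi}
\Delta^a_{\SL_2}\to\Phi_{\nu_i}\Delta^d\to\Phi_{\nu_i}\nabla^d\to\nabla^a_{\SL_2}
\end{equation}
whose composite is the canonical map. The first induces an $s_i$-equivariant ring homomorphism $\iota_i:\cA^{\SL_2}\to\cA$ that multiplies charges by $e_i$.

\subsection{Generators}

Put $\Lambda_n=Q_n(\cA)$ and $\sE_n=Q_n(\cM_\Q)$. For a $W$-module $\Lambda$ that is free over a subring of $\Q$, let $\sD(\Lambda)\subset\Lambda\otimes R_\loc$ be the smallest $R$-submodule containing $\Lambda$ and stable under all $\partial_i$. The functor $\sD$ is additive. The Leibniz rule shows that Demazure operators preserve decomposables, so $\sD(\Lambda_{n,\Q})\subset\sE_n$.

\begin{prop}\label{prop:gen}
\leavevmode
\begin{enumerate}
\item The algebra $\cA^{\SL_2}$ is polynomial over $\Z$ with one generator in each positive charge, and the product map $\bigotimes_i\iota_i:\bigotimes_{i\in I}\cA^{\SL_2}\to\cA$ is an isomorphism.
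\item The $W$-module $\Lambda_n[1/e]$ is isomorphic to the root lattice of $I_n$ over $\Z[1/e]$, with $s_i$ acting trivially for $i\notin I_n$. The image of $\iota_i$ in $\Lambda_n[1/e]$ spans the line of the $i$-th simple root.
\item The modules $\sD(\Lambda_{n,\Q})$ and $\sE_n$ agree at every prime of height one of $R_\Q$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathfrak Z\subset\fA^-$ be the set of points whose limit under $-\nu$ has the form $n\cdot(c,0)$. Lemma~\ref{lem:koszul}(1) and the argument for \eqref{eqn:cycles} give
\[
\Lambda_n=H^0_c(\mathfrak Z,\Delta)=H_c^{2nh^\vee}(\mathfrak Z\cap\Bun^n,\Z).
\]
So $\Lambda_n$ is free, with a basis indexed by the components of $\mathfrak Z\cap\Bun^n$ of dimension $nh^\vee$. Its rank is $|I_n|$ by Lemma~\ref{lem:rational}. Hence $\cA$ is generated by as many elements as $\cA_\Q$, and is polynomial.

For $i\in I_n$, the map $\iota_i$ on these groups is extension by zero from an open subset of $\mathfrak Z\cap\Bun^n$, namely an affine bundle over the corresponding variety for $\SL_2$. It therefore sends the generator to a basis element $b_i$, up to sign. For $\SL_2$, the module $\sE_n$ has a $W$-invariant generator in $\alpha^{-1}\Lambda_{n,\Q}$, so $s$ acts on $\Lambda_n$ by $-1$. Thus $s_ib_i=-b_i$.

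Write $U=\Lambda_{n,\Q}$. The determinant of the inclusion $U\otimes R\subset\sE_n$ is a polynomial of degree $\sum_jm_{n,j}$, which is the number of positive roots in $\fR_n$. If $s_\alpha u=-u$, then $u/\alpha\in\sD(U)$. So the determinant is divisible by $\prod_{\alpha>0}\alpha^{\rank(1-s_\alpha)}$. For $\alpha\in\fR_n$ the exponent is at least $1$, because $s_ib_i=-b_i$. Comparing degrees, we find that $s_\alpha$ is a reflection for $\alpha\in\fR_n$ and is trivial otherwise, and that (3) holds.

A $W$-invariant linear form on $U$ maps $\sD(U)$ into $R_\Q$. By (3) it maps $\sE_n$ into $R_\Q$. It then vanishes, because $\sE_n$ is generated in negative degrees. Hence $U=\sum_i(1-s_i)U$ is spanned by the $b_i$. So the $b_i$ are distinct elements of our basis and exhaust it, which proves (1).

Write $s_ib_j=b_j-c_{ij}b_i$ with $c_{ij}\in\Z$. If $e\nmid n$, the diagram $I_n$ is simply laced. The Coxeter relations then give $c_{ij}c_{ji}=1$ for adjacent vertices, and $c_{ij}=0$ for distinct non-adjacent ones. If $e\mid n$, the exponent $1$ occurs. The basis of $\sE_n^\vee\subset U^*\otimes R$ dual to an invariant basis then contains an invariant element that is linear in $R$. So $U$ is the reflection representation. In both cases $c_{ij}c_{ji}$ takes the same value as for $\bC_n$. Since the diagram is a tree, rescaling the $b_i$ by units of $\Z[1/e]$ proves (2).
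\end{proof}

\subsection{Demazure operators in good characteristic}\label{ss:demazure}

In this subsection and in the proof of Theorem~\ref{thm:standard}, $p$ is a good prime and $\bO=\Z_{(p)}$. In particular $p\nmid e$.

\begin{lem}\label{lem:free}
If $G\ne\SL_2$, then $\sD(\Lambda_{n,\bO})$ is a graded free $R_\bO$-module.
\end{lem}

\begin{proof}
Let $W_J$ be a standard parabolic subgroup. The module $\sD(\bO[W/W_J])$ is spanned over $R_\bO$ by the elements $\partial_w[1]$. These vanish unless $w$ is minimal in $wW_J$. The number of remaining elements equals the rank, so this module is free. Hence $\sD(\Lambda)$ is free whenever $\Lambda$ is a direct summand of a sum of modules $\bO[W/W_J]$.

By Proposition~\ref{prop:gen}(2), this applies to $\Lambda=\Lambda_{n,\bO}$ in the following cases.
\begin{itemize}
\item Types $\mathrm F_4$, $\mathrm G_2$. Here $|W|$ is a unit, so $\Lambda$ is projective over $\bO[W]$.
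\item Types $\mathrm E_6$, $\mathrm E_7$, $\mathrm E_8$. The map $u\mapsto\sum_{\alpha\in\fR}(u,\alpha)\alpha$ factors through $\bO[\fR]$. It is multiplication by $24$, $36$, $60$ respectively, which is a unit.
\item Type $\mathrm D_r$, and types $\mathrm B_r$, $\mathrm C_r$ with $n$ even. As $p\ne2$, the module $\Lambda=\bO^r$ is a summand of the permutation module on the $2r$ signed coordinate vectors.
\item Type $\mathrm C_r$ with $n$ odd. Here $\Lambda$ is a character trivial on $\mathfrak S_r$, and $[W:\mathfrak S_r]=2^r$ is a unit.
\end{itemize}
There remain type $\mathrm A_{N-1}$ with $N\ge3$, and type $\mathrm B_N$ with $n$ odd. In both, $W$ acts through $\mathfrak S_N$, and $\Lambda$ is the kernel of the sum map on $\bO^N=\bigoplus\bO f_k$. The module $\sD(\bO^N)$ is free by the first paragraph; in type $\mathrm B_N$, use the signed coordinate vectors again. We have $\partial_if_1=0$ for $i\ne1$. Moreover $\partial_1f_1\in\sD(\Lambda)$, since it equals $\partial_1(f_1-f_3)$ if $N\ge3$, and $\frac12\partial_1(f_1-f_2)$ if $p\ne2$. So $\sD(\bO^N)=R_\bO f_1\oplus\sD(\Lambda)$, and $\sD(\Lambda)$ is free.
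\end{proof}

\begin{prop}\label{prop:poly}
The ring $\overline\cM_\bO$ is polynomial over $R_\bO$, on generators of charge $n$ and degree $-2m_{n,j}$.
\end{prop}

\begin{proof}
Suppose $G\ne\SL_2$. Applying Demazure operators to $\cA_n$, choose homogeneous elements $g_{n,j}\in\overline\cM_\bO$ whose images in $\Lambda_{n,\bO}\otimes R_\loc$ form a basis of $\sD(\Lambda_{n,\bO})$. By Lemma~\ref{lem:free} and Proposition~\ref{prop:gen}(3), these images also form a basis of $\sE_n$, since two free modules that agree in codimension one are equal.

Suppose $G=\SL_2$. For $n\ge1$ we have $H^0_{\pi^{-1}(0)}(\cU^n,\Delta)=H^0_c(S^n\bA^1,\Delta|_{S^n\bA^1})=0$, because on a stratum of $S^n\bA^1$ of dimension $l$ the stalks lie in degrees $\le-2l-2$. So every element of $\cM_n$ of degree $0$ is divisible by $\alpha$. Take for $g_{n,1}$ the generator of $\cA$ of charge $n$, divided by $\alpha$. Its image is again a basis of $\sE_n$.

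In both cases the $g_{n,j}$ are polynomial generators of $\cA_\bO\otimes R_\loc$ and also of $\cM_\Q$. So an element of $\overline\cM_\bO$ is a polynomial in the $g_{n,j}$ with coefficients in $R_{\loc,\bO}\cap R_\Q$. This intersection is $R_\bO$, since no root is divisible by $p$ in $R$.
\end{proof}

\section{Stalks of standard sheaves}\label{sec:standard}

\begin{thm}\label{thm:standard}
Let $p$ be good for $G$. For every $d$, the stalks of $\Delta^d$ have no $p$-torsion. Consequently, over any field of good characteristic, the stalks of the standard perverse sheaf on $\cU^d$ vanish in odd degrees and are given by \eqref{eqn:stalk}.
\end{thm}

\begin{proof}
We work over $\bO=\Z_{(p)}$, and omit it from the notation. We prove the following by induction on $d$.
\begin{quote}
$(\star)_d$\quad We have $\cM_d=\overline\cM_d$, and for every $d$-generic $\xi$ the module $H^*_{X^d_\xi}(\cU^d,\Delta)$ is free and even.
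\end{quote}
The case $d=0$ is trivial. For $d>0$ we may assume that $\xi$ is dominant, by $W$-symmetry. Take the chain of Proposition~\ref{prop:wall}, and put $M(k)=H^*_{T,X(k)}(\cU^d,\Delta)$. Then $M(0)=\cA_d\otimes R$, and the last term is $\cM_d$.

By induction each complex $\cK$ has free and even cohomology. The group $\ker\alpha$ is a torus, so $H^*_{\ker\alpha}(\pt,\cK)$ is an even free module over $R/\alpha R$. All the long exact sequences therefore break into short exact sequences
\begin{equation}\label{eqn:ses}
0\to M(k-1)\to M(k)\to(\text{an even free $R/\alpha R$-module})\to0 .
\end{equation}
In particular $\cM_d$ has no $p$-torsion, so it embeds in $\cM_{d,\Q}$. The latter is free over $R_\Q$ by Lemma~\ref{lem:rational}. Hence $\cM_d=\overline\cM_d$, and this module is free over $R$ by Proposition~\ref{prop:poly}.

By \eqref{eqn:ses}, each quotient $\cM_d/M(k)$ has projective dimension at most $1$. So $M(k)$ is projective, hence graded free, and it is even. The non-equivariant cohomology with supports in $X(k)$ is then $M(k)\otimes_R\bO$, which is free and even. This proves $(\star)_d$.

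It follows that the algebra of the factorizable family $\pi_*\Delta$ is $\cM\otimes_R\bO$. By Proposition~\ref{prop:poly} it is polynomial on even generators. By Lemma~\ref{lem:koszul}(2), the module $H^*(\cU^d,\Delta)$ is free. By contraction it is the stalk at $0$. The other stalks are free by \eqref{eqn:product} and Lemma~\ref{lem:flat}. The last assertion follows from Lemma~\ref{lem:flat} and (U4).
\end{proof}

\section{Intersection cohomology}\label{sec:IC}

We now study the canonical map $\Delta\to\nabla$, whose image over a field $\bk$ is $\IC(\cU^d,\bk)$. No condition on the characteristic is needed until \S\ref{ss:applications}. Set $\cA'=\bigoplus_d\phi\Phi\nabla^d$. It is a second lattice in $\cA_\Q$, and dually to \eqref{eqn:cycles} we have
\[
\cA'_d=H^{\mathrm{BM}}_{2dh^\vee}(\fA\cap\Bun^d,\Z).
\]

\subsection{Coproducts}

Consider a family $(\cP_d)$ of torsion-free perverse sheaves on $S^d\bA^2$ that is rationally semisimple, equivariant for $\SL_2\ltimes\bA^2$, and factorizable for the projection $x$. Examples are $\Phi\Delta$ and $\Phi\nabla$. Transport by an element of $\SL_2$ makes such a family factorizable for the projection $y$. It is constructible for the stratification by partitions.

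The $x$-factorization gives a product on $\phi(\cP)=\bigoplus_d\phi(\cP_d)$. The $y$-factorization gives a coproduct: the $!$-restriction of $\cP_{a+b}$ to $\cL=S^{a+b}\bA^1_y$ has cohomology $\phi(\cP_{a+b})$, and we restrict to the stalk at $a\cdot0+b\cdot1$. This coproduct is the transpose of the product attached to $\bD\cP$ with $x$ and $y$ exchanged.

\begin{lem}
These operations make $\phi(\cP)$ a commutative and cocommutative Hopf algebra, functorially in $\cP$.
\end{lem}

\begin{proof}
We may work over $\Q$. Lemma~\ref{lem:semisimple} identifies $\cP$ with the symmetric algebra on its diagonal summands $V_n\otimes\Q_{\bA^2}[2]$, compatibly with $x$-factorization. A morphism of equivariant perverse sheaves for a connected group is automatically equivariant. So the identification also respects $y$-factorization. Pulling back to powers of $\bA^2$, we identify $\phi(\cP)$ with the symmetric tensors on $\bigoplus V_n$. The product becomes the shuffle product, and the coproduct becomes deconcatenation.
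\end{proof}

Over $\Q$, the primitives of such a Hopf algebra map isomorphically onto its indecomposables.

Let $\cH$ be the Hopf algebra attached to the direct images of $\Z[2d]$ under $\Hilb^d(\bA^2)\to S^d\bA^2$. The punctual Hilbert scheme $\Hilb_0^n$ is irreducible of dimension $n-1$~\cite{briancon}. So Lemma~\ref{lem:koszul}(1) gives $Q_n(\cH)=H_c^{2n}(\bA^1\times\Hilb^n_0,\Z)=\Z$. Thus $\cH$ is polynomial with one generator in each positive charge. The family is self-dual, so the same holds for the graded dual $\cH^*$. Consequently the primitives of $\cH$ of charge $n$ form a group $\Z\sfp_n$, and $\sfp_n$ spans the primitives of $\cH_\bk$ of charge $n$ for every field $\bk$.

\subsection{The case of \texorpdfstring{$\SL_2$}{SL2}}

\begin{lem}\label{lem:sl2}
For $G=\SL_2$ there are isomorphisms of Hopf algebras $\cA\cong\cH\cong\cA'$ under which the canonical map $\cA\to\cA'$ sends $\sfp_n$ to $2\sfp_n$.
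\end{lem}

\begin{proof}
Let $f:\widetilde\cU^d\to\cU^d$ be the Gieseker resolution and $\cE=f_*\Z[4d]$. The morphisms $\Delta\to\cE\to\nabla$ give Hopf algebra maps $\cA\to\cB\to\cA'$, where $\cB=\phi\Phi\cE$. The second map is the restriction of top-dimensional cycles from $f^{-1}(\fA)$ to its open subset $\fA\cap\Bun^d$, so it is surjective. Dually, the first is a split injection of $\Z$-modules.

The fixed locus of $T$ in $\widetilde\cU^d$ is $\bigsqcup_{a+b=d}\Hilb^a\times\Hilb^b$, and $T$ acts freely on its complement. Equivariant restriction to the fixed locus respects both factorizations. By localization it gives an isomorphism
\[
\cB[\alpha^{\pm1}]\cong(\cH\otimes\cH)[\alpha^{\pm1}].
\]
For degree reasons this has the form $\alpha^d\psi$ in charge $d$, where $\psi:\cB\to\cH\otimes\cH$ is an isomorphism of Hopf algebras. The reflection $s$ exchanges the two Hilbert schemes and negates $\alpha$. Compose $\psi$ with the automorphism that multiplies the part of charge $b$ of the second factor by $(-1)^b$. Then $s$ acts on $\cB$ by exchanging the factors.

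We know that $s=-1$ on $Q_n(\cA_\Q)$. So $\cA_\Q\subset\cB_\Q$ is generated by the elements $\sfp_n\otimes1-1\otimes\sfp_n$. Likewise $\cA'_\Q$ is the quotient of $\cB_\Q$ by the elements $\sfp_n\otimes1+1\otimes\sfp_n$. Let $S$ be the antipode, and consider
\[
\cH\xrightarrow{(1\otimes S)\circ\mathrm{coprod}}\cH\otimes\cH\xrightarrow{\mathrm{prod}\circ(1\otimes S)}\cH .
\]
The first map is a split injection with the same rational image as $\cA$. The second is a surjection with the same rational kernel as $\cB\to\cA'$. They therefore identify $\cA$ and $\cA'$ with $\cH$. Their composite doubles primitives.
\end{proof}

\subsection{The general case}

\begin{thm}\label{thm:simple}
Let $\bk$ be a field of characteristic $p>0$.
\begin{enumerate}
\item The map $\Delta^d_\bk\to\nabla^d_\bk$ is an isomorphism for all $d$ if and only if $p\nmid\det\bC_1\cdot\det\bC_e$.
\item Suppose $G$ is simply laced. Let $p^{a_i}$, $i\in I$, be the $p$-parts of the invariant factors of its Cartan matrix. Then the Euler characteristic $\chi_d$ of the stalk of $\IC(\cU^d,\bk)$ at $0$ satisfies
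\[
\sum_{d\ge0}\chi_d\,q^d=\prod_{i\in I}\prod_{n\ge1}\frac1{1-q^{p^{a_i}n}} .
\]
On $\Bun^a\times S_\lambda\bA^2$, the stalks have Euler characteristic $\prod_k\chi_{\lambda_k}$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume $\bk=\mathbb F_p$. Let $\cH^{(i)}$ be a copy of $\cH$ with charges multiplied by $e_i$. By \eqref{eqn:levi} and Lemma~\ref{lem:sl2} we have Hopf algebra maps $\iota_i:\cH^{(i)}\to\cA$ and $\iota'_i:\cA'\to\cH^{(i)}$. Using the product of $\cA$ and the coproduct of $\cA'$, we obtain
\[
\kappa:\ \textstyle\bigotimes_i\cH^{(i)}\to\cA\to\cA'\to\bigotimes_i\cH^{(i)} .
\]
The first arrow is an isomorphism by Proposition~\ref{prop:gen}(1). So is the last one: its transpose is the first arrow for the opposite chamber, with $x$ and $y$ exchanged.

The primitives of charge $n$ of the source have a basis $\sfp^{(i)}$, $i\in I_n$, which remains a basis over $\bk$. We compute $\kappa$ on them in the rational indecomposables. There $s_i\sfp^{(j)}=\sfp^{(j)}-c_{ij}\sfp^{(i)}$, where $(c_{ij})$ is conjugate to $\bC_n$ by a diagonal matrix, by Proposition~\ref{prop:gen}(2). The map $\iota_i'$ commutes with $s_i$, which acts by $-1$ on the indecomposables of its target. Hence, by Lemma~\ref{lem:sl2},
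\[
\iota_i'(\sfp^{(j)})=\tfrac12\,\iota_i'\bigl((1-s_i)\sfp^{(j)}\bigr)=\tfrac12c_{ij}\,\iota'_i(\sfp^{(i)})=c_{ij}\,\sfp^{(i)} .
\]
So $\kappa$ acts on the primitives of charge $n$ by the matrix $(c_{ij})$, whose determinant is $\det\bC_n$.

A map of connected graded coalgebras over a field is injective if and only if it is injective on primitives. Thus $\cA_\bk\to\cA'_\bk$ is bijective if and only if $p$ divides no $\det\bC_n$. If it is bijective, we argue by induction on $d$. By \eqref{eqn:product}, the kernel and cokernel of $\Delta^d_\bk\to\nabla^d_\bk$ are constant sheaves on the minimal stratum. They are killed by the exact functor $\phi\Phi$, so they vanish. This proves (1).

For (2), note that a one-parameter subgroup acts on $\fA^-\smallsetminus\{0\}$ without fixed points. So $\chi_d=\dim\phi\Phi\,\IC(\cU^d,\bk)$. By exactness this is the rank of $\kappa_\bk$ in charge $d$.

The Hopf endomorphisms of $\cH$ form a commutative ring, which embeds in $\prod_n\Z$ through the action on primitives. We may view $\kappa$ as a matrix over this ring. Its diagonal entries are $2$, we have $\kappa_{ij}\kappa_{ji}=1$ for adjacent vertices, and the other entries vanish. Since the diagram is a tree, $\kappa$ is conjugate to the Cartan matrix. By the Smith normal form we may then replace $\kappa_\bk$ by $\bigotimes_i[p^{a_i}]$.

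On $\cH_\bk$, the endomorphism $[p^a]$ is $F^aV^a$, where $F$ is the Frobenius and $V$ the Verschiebung. The map $V$ is surjective because $\cH_\bk^*$ is reduced. So the image of $[p^a]$ is the ring of $p^a$-th powers in the polynomial ring $\cH_\bk$. This gives the formula, and the last assertion follows from \eqref{eqn:product}.
\end{proof}

For example, in type $\mathrm E_8$ the standard sheaves are simple in every characteristic.

\subsection{Applications}\label{ss:applications}

\begin{thm}\label{thm:IC}
For a field $\bk$, the following are equivalent:
\begin{enumerate}
\item $N_G$ is invertible in $\bk$;
\item for all $d$, the stalks of $\IC(\cU^d,\bk)$ vanish in odd degrees and are given by \eqref{eqn:stalk};
\item the same holds for $d=1$.
\end{enumerate}
Moreover, the complex $\IC(\cU^d,\Z[1/N_G])$ is self-dual, its stalks and costalks are free and even, and its formation commutes with extension of scalars to any field in which $N_G$ is invertible.
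\end{thm}

\begin{proof}
A prime $p\nmid N_G$ is good and does not divide $\det\bC_1\cdot\det\bC_e$. By Theorem~\ref{thm:simple}(1), the map $\Delta\to\nabla$ is therefore an isomorphism over $\Z[1/N_G]$, and both sides are the intersection cohomology complex. Theorem~\ref{thm:standard} and duality now give the last assertion, as well as (1)$\Rightarrow$(2). The implication (2)$\Rightarrow$(3) is trivial.

Let $O_{\min}$ be the minimal nilpotent orbit, of dimension $2h^\vee-2$. Then $\cU^1=\bA^2\times\overline{O}_{\min}$. Up to a shift, the stalk of $\IC(\cU^1,\bk)$ at $0$ is $H^{<2h^\vee-2}(O_{\min},\bk)$. The tables of~\cite{ju1} show that $H^*(O_{\min},\Z)$ has $p$-torsion for every prime $p\mid N_G$. By Poincar\'e duality, such torsion occurs in some degree $\le2h^\vee-2$. By universal coefficients, the stalk in characteristic $p$ is then strictly larger than in characteristic $0$. So (3) implies (1).
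\end{proof}

\begin{rmk}
When $N_G$ is invertible, $\IC(\cU^d,\bk)$ thus satisfies the vanishing conditions that define parity complexes in~\cite{jmw}. Evenness also implies that the $\bT$-equivariant intersection cohomology of $\cU^d$ over $\Z[1/N_G]$, with or without compact supports, is free over the cohomology ring of $B\bT$. For simply laced $G$, this gives integral lattices in the $\mathcal W$-algebra modules of~\cite{bfn}.
\end{rmk}

\appendix
\section{Factorizable complexes}\label{sec:app}

\subsection{Setting}\label{ss:app-setting}

In this appendix $\bO$ is a subring of $\Q$. A \emph{factorizable family} consists of complexes $\cG_d$ on $S^d\bA^1$, constructible for the stratification by partitions, with $\cG_0=\bO$. It is equipped with associative and commutative isomorphisms $\add^*\cG_{a+b}\cong\cG_a\boxtimes\cG_b$ over pairs of disjoint divisors.

By constructibility, $\sA_d=H^*_c(S^d\bA^1,\cG_d)$ is also the cohomology of the costalk at $d\cdot c$, for any $c$. Factorization maps $\sA_a\otimes\sA_b$ to the cohomology of the costalk of $\cG_{a+b}$ at $a\cdot c+b\cdot c'$, for $c\ne c'$, and hence to $\sA_{a+b}$. Configuration spaces of $\bA^1$ are connected. So this product does not depend on $(c,c')$, and it makes $\sA=\bigoplus\sA_d$ a graded-commutative algebra. The same construction applies to equivariant cohomology, for a group acting trivially on $\bA^1$. We write $Z_d\cong\bA^1$ for the small diagonal in $S^d\bA^1$.

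\subsection{From costalks to stalks}

Suppose that $\sA$ is free over $\bO$ and even. Let $\cC_d$ be the graded sheaf $\bigoplus_j\cH^j(\bD\cG_d)$. Its stalk at $\sum d_kc_k$ is $\bigotimes_k\sA^*_{d_k}$. This is also its module of sections on $\prod_kS^{d_k}(B_k)$, where the $B_k$ are disjoint discs around the $c_k$. Such sets form a basis of the topology, and the restriction maps between them are iterated coproducts. So the algebra $\sA$ determines the sheaves $\cC_d$.

A global section of $\cC_d$ is supported on $Z_d$ if and only if it kills decomposables. More generally, for every $\bO$-module $N$,
\begin{equation}\label{eqn:prim}
\Hom(Q_d(\sA),N)=\Gamma_{Z_d}(\cC_d\otimes N).
\end{equation}

\begin{lem}\label{lem:koszul}
Suppose that $\sA$ is free and even.
\begin{enumerate}
\item If $\sA$ is concentrated in degree $0$, then $Q_d(\sA)\cong H^0_c(Z_d,\cG_d)$, naturally in $\cG$.
\item If $\sA$ is polynomial on generators of charges $n_k$ and degrees $-2m_k$, then each $H^*(S^d\bA^1,\cG_d)$ is free and even, and
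\[
\sum_{d,i}\rank H^{-2i}(S^d\bA^1,\cG_d)\,v^iq^d=\prod_k\frac1{1-v^{m_k+1}q^{n_k}} .
\]
\end{enumerate}
\end{lem}

\begin{proof}
In (1) we have $\bD\cG_d=\cC_d$. By Verdier duality, the right-hand side of \eqref{eqn:prim} is $\Hom(H^0_c(Z_d,\cG_d),N)$, and the claim follows.

For (2), consider the families $(l_k)$ with $\sum l_kn_k=d$, and the finite maps
\[
\textstyle\prod_kS^{l_k}\bA^1\to S^d\bA^1,\qquad(E_k)\mapsto\sum_k n_kE_k .
\]
Take the sum of the direct images of the constant sheaves, placed in degrees $2\sum l_km_k$. These sheaves form a factorizable family whose coalgebra of stalks is dual to the given polynomial ring. So they are isomorphic to the $\cC_d$.

Each source is an affine space. It contributes one copy of $\bO$ to $H_c^*(\cC_d)$, in total degree $2\sum l_k(m_k+1)$. By parity, the spectral sequence converging to $H^*_c(S^d\bA^1,\bD\cG_d)$ degenerates. Dualizing gives the result.
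\end{proof}

\subsection{Semisimple families}

The next lemma is a standard argument in characteristic $0$; compare~\cite{bfgm} and~\cite[\S4]{bfn}. Let $X$ be $\bA^1$ or $\bA^2$. For $\bA^2$, factorization is taken over pairs of cycles whose projections under $x$ are disjoint.

\begin{lem}\label{lem:semisimple}
Let $(\cG_d)$ be a factorizable family of semisimple complexes of $\Q$-sheaves on $S^dX$, constructible for the stratification by partitions. Let $\cV_n$ be the summand of $\cG_n$ supported on the small diagonal, and assume that it has even stalks. Then
\[
\cG_d\cong\bigoplus_{l\ge0}\Bigl(\bigoplus_{n_1+\dots+n_l=d}\add_*(\cV_{n_1}\boxtimes\dots\boxtimes\cV_{n_l})\Bigr)^{\mathfrak S_l}.
\]
If the $\cG_d$ are perverse, this isomorphism is canonical and respects factorization. If $X=\bA^1$, the algebra $\sA$ is polynomial.
\end{lem}

\begin{proof}
A semisimple complex is determined by its graded multiplicity local systems on the strata. A semisimple perverse sheaf is determined by them canonically. On the dense open subset of $S_\lambda X$ where the points have distinct $x$-coordinates, factorization identifies this local system with $\boxtimes_k\cV_{\lambda_k}$, with its permutation action. The maps $\add$ are finite with smooth source. So the right-hand side is semisimple, with the same multiplicity local systems.

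Let $X=\bA^1$. The summands of $\cC_d$ with $l\ge2$ have no sections supported on $Z_d$. By \eqref{eqn:prim}, $Q_d(\sA)$ is the costalk of $\cV_d$. The displayed formula shows that $\sA$ has the Hilbert series of the symmetric algebra on these spaces. So $\sA$ is polynomial.
\end{proof}

\end{document}
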